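\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{{\rm O}}

\begin{document}

\title[Boundary conditions from a loop integral]
{A loop integral derivation of the Painlev\'e V and III$'$ boundary
conditions for a Laguerre ensemble average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Witte found the small $s$ behaviour of an average over the
Laguerre unitary ensemble, and with it the boundary condition for the
associated Painlev\'e V transcendent. They evaluated the moments of the weight
as confluent hypergeometric functions and expanded a Hankel determinant. We
give a shorter proof in which neither hypergeometric functions nor
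determinants appear. One contour deformation gives the expansion to all
orders, and the required coefficients follow from the normalisation of the
ensemble, the beta integral and one integration by parts. The logarithmic
cases are deduced from the same formula, and one of their coefficients is
corrected. We also justify the term-by-term hard edge limit, which was
assumed in the original derivation of the Painlev\'e III$'$ boundary condition.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
Write $\Delta(x)=\prod_{j<k}(x_k-x_j)$. The eigenvalues of the Laguerre unitary
ensemble are distributed on $(0,\infty)^N$ with density
\begin{equation}\label{pdf}
 \frac{1}{N!\,Z_N(a)}\,\Delta(x)^2\prod_{l=1}^N x_l^ae^{-x_l},
 \qquad Z_N(a)=\prod_{j=0}^{N-1}j!\,\Gamma(a+j+1),\quad Z_0=1 .
\end{equation}
That this integrates to $1$ for $\Re a>-1$ is the classical Laguerre integral
(see \cite{Fo}). Throughout, $\Re a>-1$, $\Re\mu>-1$, $\xi\in\CC$, and
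\[
 c=a+\mu .
\]
We study the average of $\prod_l(1-\xi\chi_{(0,s)}(x_l))(x_l-s)^\mu$ for $s>0$,
with $\arg(x-s)=\pi$ when $x<s$. After normalisation it reads
\begin{equation}\label{E}
 E_N(s)=\frac1{N!\,Z_N(c)}\int_{(0,\infty)^N}\Delta(x)^2
 \prod_{l=1}^Nw_s(x_l)\,dx_l ,
\end{equation}
where
\[
 w_s(x)=x^a|x-s|^\mu e^{-x}\times
 \begin{cases}1,&x>s,\\ (1-\xi)e^{\pi i\mu},&0<x<s.\end{cases}
\]
This is the quantity $\tilde E_{2,N}((0,s);a,\mu;\xi)$ of \cite{FW02,FW06}. The
normalisation gives $E_N(0)=1$ when $\Re c>-1$, which is the range treated in
\cite{FW06}.

Forrester and Witte showed in \cite{FW02} that
\begin{equation}\label{W}
 W_N(s)=s\frac{d}{ds}\log\bigl(s^{-N\mu}E_N(s)\bigr)
\end{equation}
solves the $\sigma$-form of Painlev\'e V. They similarly related the hard edge
quantities
\begin{equation}\label{hard}
 E^{\rm hard}(s)=\lim_{N\to\infty}E_N\Bigl(\frac s{4N}\Bigr),\qquad
 \sigma_{\rm III'}(s)=-\frac{\mu c}2-s\frac d{ds}\log E^{\rm hard}(s)
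\end{equation}
to the $\sigma$-form of Painlev\'e III$'$. The behaviour at $s=0$ is needed to
single out these solutions. It is supplied by the main result of \cite{FW06},
Proposition~2.4 there, which expands $E_N$ and $W_N$ for general parameters.
(We use the numbering of the arXiv version.)

Our purpose is to prove that result more simply. The obstacle to expanding
\eqref{E} directly is that the branch points $0$ and $s$ merge on the path of
integration. We therefore replace the half line by a loop which stays away
from both, together with a multiple of the segment $(0,s)$. The loop integral
is analytic in $s$, and the segment can be rescaled to $(0,1)$, so the
expansion is visible in the multiple integral itself.

The devices used are not new. The loop is Hankel's contour for the gamma
function, and loops around several singular points were used for Selberg
integrals by Desrosiers and Liu \cite{DL}. Sorting the eigenvalues between two
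contours is familiar from matrix models, as in Mironov and Morozov \cite{MM},
and Pan and Prokhorov \cite{PP} obtain small argument asymptotics for
Painlev\'e III from multiple contour integrals. Integration by parts in
Selberg-type averages goes back to Aomoto \cite{Ao}. Apart from \cite{FW06},
the closest work is that of Forrester and Rains \cite{FR} on the Jacobi weight.

The result is restated as Proposition~\ref{main}, and its proof is complete at
that point. The remainder of Section~\ref{S2} treats integer $c$,
Section~\ref{S3} compares the argument with earlier ones, and Section~\ref{S4}
deals with the limit \eqref{hard}. No result of \cite{FW02,FW06} is used.

\section{Small $s$ expansion of $E_N(s)$}\label{S2}
Suppose first that $c\notin\ZZ$, and fix $R>|s|$. Let $\HH$ run from $+\infty$
to $R$ with $\arg x=0$, anticlockwise around $|x|=R$, and back to $+\infty$
with $\arg x=2\pi$. On $\HH$ put
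\[
 d\nu_c(x)=\frac{x^ce^{-x}\,dx}{e^{2\pi ic}-1}.
\]
Then
\begin{equation}\label{norm}
 \int_{\HH^N}\Delta(x)^2\prod_{l=1}^Nd\nu_c(x_l)=N!\,Z_N(c).
\end{equation}
Indeed, for $\Re c>-1$ the loop collapses onto $(0,\infty)$ and this is the
Laguerre integral, while both sides are analytic on $\CC\setminus\ZZ$.

For a polynomial $f$ define
\[
 A_s(f)=\int_\HH f(x)\Bigl(1-\frac sx\Bigr)^{\mu}d\nu_c(x),\qquad
 B_s(f)=\int_0^1f(sy)\,y^a(1-y)^\mu e^{-sy}\,dy ,
\]
with the principal branch of $(1-s/x)^\mu$. By Cauchy's theorem $A_s$ does not
depend on $R$.

\begin{proposition}\label{split}
For $s>0$ and $c\notin\ZZ$,
\begin{equation}\label{kappa}
 \int_0^\infty f(x)w_s(x)\,dx=A_s(f)+\kappa\,s^{c+1}B_s(f),\qquad
 \kappa=(1-\xi)e^{\pi i\mu}-\frac{\sin\pi a}{\sin\pi c}.
\end{equation}
\end{proposition}
\begin{proof}
Off $[0,\infty)$ we have $x^c(1-s/x)^\mu=x^a(x-s)^\mu$, with both arguments in
$(0,2\pi)$. The singularities at $0$ and $s$ are integrable, so $\HH$ may be
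collapsed onto the two sides of the half line. The phase on the lower side
minus that on the upper side is $e^{2\pi ic}-1$ for $x>s$, and
$e^{\pi i\mu}(e^{2\pi ia}-1)$ for $x<s$. Dividing by $e^{2\pi ic}-1$ gives
\[
 A_s(f)=\Bigl(\int_s^\infty+\frac{\sin\pi a}{\sin\pi c}\int_0^s\Bigr)
 f(x)\,x^a|x-s|^\mu e^{-x}\,dx .
\]
Subtract this from $\int_0^\infty fw_s\,dx$, and put $x=sy$ in the remaining
integral over $(0,s)$.
\end{proof}

\begin{corollary}\label{exact}
For $s>0$ and $c\notin\ZZ$,
\begin{equation}\label{sum}
 E_N(s)=\sum_{k=0}^N\kappa^ks^{k(c+k)}F_k(s),
\end{equation}
where the $F_k$ are the entire functions
\begin{multline}\label{F}
 F_k(s)=\frac1{k!\,(N-k)!\,Z_N(c)}\int_{(0,1)^k}\int_{\HH^{N-k}}
 \Delta(y)^2\Delta(x)^2\prod_{j,l}(x_l-sy_j)^2\\
 \times\prod_{l=1}^{N-k}\Bigl(1-\frac s{x_l}\Bigr)^{\mu}d\nu_c(x_l)
 \prod_{j=1}^ky_j^a(1-y_j)^\mu e^{-sy_j}\,dy_j .
\end{multline}
\end{corollary}
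\begin{proof}
Since $\Delta^2$ is a polynomial, \eqref{kappa} applies to each variable of
\eqref{E} in turn. By symmetry, the $\binom Nk$ terms in which $B_s$ acts on
exactly $k$ variables are equal. Each carries the factor $(\kappa s^{c+1})^k$,
and
\[
 \Delta(sy_1,\dots,sy_k,x_1,\dots,x_{N-k})^2
 =s^{k(k-1)}\Delta(y)^2\Delta(x)^2\prod_{j,l}(x_l-sy_j)^2 .
\]
This gives \eqref{sum}. As $|x_l|\ge R$ on $\HH$ and the integrand decays
exponentially, \eqref{F} is analytic for $|s|<R$, and $R$ is arbitrary.
\end{proof}

Only $F_0(0)$, $F_0'(0)$ and $F_1(0)$ are needed for the boundary condition.
Error terms $\OO(s^z)$ with complex $z$ mean $\OO(s^{\Re z})$ as $s\to0^+$.

\begin{proposition}[{Forrester and Witte \cite[Proposition 2.4]{FW06}}]
\label{main}
Let $\Re a>-1$, $\Re\mu>-1$ and $c\notin\ZZ$, and set
\begin{equation}\label{G}
 G=\frac{\Gamma(a+1)\Gamma(\mu+1)\Gamma(c+N+1)}
        {\Gamma(c+2)^2\,\Gamma(c+1)\,\Gamma(N)} .
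\end{equation}
Then
\begin{equation}\label{Eexp}
 E_N(s)=1-\frac{\mu N}{c}s+\OO(s^2)+\kappa G\,s^{c+1}\{1+\OO(s)\}
 +\OO(s^{2(c+2)}),
\end{equation}
and, for $\Re c>-1$,
\begin{equation}\label{Wexp}
 W_N(s)=-N\mu-\frac{\mu N}{c}s+\OO(s^2)
 +(c+1)\kappa G\,s^{c+1}\{1+\OO(s)\}+\OO(s^{2(c+1)}).
\end{equation}
\end{proposition}
\begin{proof}
Let $\langle\,\cdot\,\rangle$ denote integration over $\HH^N$ against
$\Delta^2\prod_ld\nu_c(x_l)/(N!\,Z_N(c))$, and put $p_m=\sum_lx_l^{-m}$. Then
$F_0(s)=\langle\prod_l(1-s/x_l)^\mu\rangle$. Hence $F_0(0)=1$ by \eqref{norm},
and $F_0'(0)=-\mu\langle p_1\rangle$. Since $\Delta$ is translation invariant,
\[
 \sum_l\frac{\partial}{\partial x_l}\Bigl(\Delta(x)^2\prod_jx_j^ce^{-x_j}\Bigr)
 =(cp_1-N)\,\Delta(x)^2\prod_jx_j^ce^{-x_j}.
\]
The left side integrates to zero, because the bracket vanishes at both ends of
$\HH$. Thus $\langle p_1\rangle=N/c$ and $F_0'(0)=-\mu N/c$.

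For $k=1$ and $s=0$ the integral \eqref{F} factorises. The $y$ integral is a
beta integral. As $x^2d\nu_c=d\nu_{c+2}$, the $x$ integral is \eqref{norm} with
$(N-1,c+2)$ in place of $(N,c)$. Therefore
\[
 F_1(0)=\frac{\Gamma(a+1)\Gamma(\mu+1)}{\Gamma(c+2)}\,
 \frac{Z_{N-1}(c+2)}{Z_N(c)}=G,
\]
since the ratio of the products $Z$ telescopes to
$\Gamma(c+N+1)/(\Gamma(N)\Gamma(c+1)\Gamma(c+2))$.

Because $\Re c>-2$, the terms of \eqref{sum} with $k\ge2$ are $\OO(s^{2(c+2)})$.
This proves \eqref{Eexp}. Now let $\Re c>-1$. Differentiating the finite sum
\eqref{sum} gives
\[
 sE_N'(s)=-\frac{\mu N}cs+\OO(s^2)+(c+1)\kappa G\,s^{c+1}\{1+\OO(s)\},
\]
and multiplying by $1/E_N(s)=1+\OO(s)+\kappa\,\OO(s^{c+1})$ gives \eqref{Wexp}.
\end{proof}

The last error term of \eqref{Eexp} is smaller than the $\OO(s^{2(c+1)})$ of
\cite{FW06}. Nothing is lost by keeping their condition $\Re c>-1$ for
\eqref{Wexp}. If $\Re c<-1$ and $c\notin\ZZ$, then $W_N$ is bounded near $0$ by
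\eqref{sum}, so \eqref{Wexp} holds trivially. If $\Re c=-1$, $c\neq-1$ and
$|\kappa G|=1$, then $W_N$ is unbounded and \eqref{Wexp} fails. At $c=-1$ the
normalisation $Z_N(c)$ is infinite.

\medskip
We turn to the exceptional values $c=n\in\ZZ_{\ge0}$. Fix $a$, let $\mu=c-a$
vary with $c$, and write $F_0(s)=\sum_mf_m(c)s^m$. Each $f_m$ is the average of
a Laurent polynomial in the $x_l$ with coefficients polynomial in $\mu$. Since
$\int_\HH x^j\,d\nu_c=\Gamma(c+j+1)$ for $j\in\ZZ$, it is a rational function of
$c$ with poles only at integers. Let $f_m^*$ be the constant term of its Laurent
series at $c=n$, and let $\psi=\Gamma'/\Gamma$.

\begin{proposition}\label{log}
For $c=n\in\ZZ_{\ge0}$ and every $\epsilon>0$,
\begin{multline}\label{logexp}
 E_N(s)=\sum_{m=0}^{n+1}f_m^*s^m+(-1)^nG\,s^{n+1}\Bigl\{(1-\xi)e^{-\pi ia}
 -\frac{\sin\pi a}{\pi}\bigl[\log s+\psi(\mu+1)\\
 +\psi(n+N+1)-2\psi(n+2)-\psi(n+1)\bigr]\Bigr\}+\OO(s^{n+2-\epsilon}).
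\end{multline}
Here $f_0^*=1$. For $n=0$ one has $f_1^*=-N$, and for $n=1$
\begin{equation}\label{f2}
 f_1^*=(a-1)N,\qquad f_2^*=\frac N8\bigl[(4-5a-a^2)N+a(1-3a)\bigr].
\end{equation}
\end{proposition}
\begin{proof}
We may take $\epsilon$ small. The integral \eqref{E} is analytic in $c$ near
$n$, so its value at $n$ is its mean over the circle $|c-n|=\epsilon$.
Uniformly on this circle, \eqref{sum} gives
\begin{equation}\label{circle}
 E_N(s)=\sum_{m=0}^{n+1}f_m(c)s^m+\kappa G\,s^{c+1}+\OO(s^{n+2-\epsilon}).
\end{equation}
The mean of each explicit term is the constant term of its Laurent series at
$n$. Now $1/\sin\pi c=(-1)^n/(\pi(c-n))+\OO(c-n)$, and the square bracket in
\eqref{logexp} is the logarithmic derivative of $Gs^{c+1}$ with respect to $c$
at $c=n$. This proves \eqref{logexp}.

The values of $f_1^*$ follow from $f_1=-N+aN/c$. Next,
$f_2=\frac12(\mu^2\langle p_1^2\rangle-\mu\langle p_2\rangle)$. Repeat the
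integration by parts above with $p_1$, and then $1/x_l$, inserted after
$\partial/\partial x_l$. Using $\sum_{l\ne j}2/(x_l(x_l-x_j))=p_2-p_1^2$ we get
\[
 c\langle p_1^2\rangle-\langle p_2\rangle=N^2/c,\qquad
 c\langle p_2\rangle-\langle p_1^2\rangle=N/c .
\]
Hence
\[
 f_2=\frac{(c-a)N^2}{2c}-\frac{a(c-a)N(Nc+1)}{2c(c^2-1)},
\]
whose constant term at $c=1$ is as stated.
\end{proof}

\section{Comparison with earlier derivations}\label{S3}
The proof in \cite{FW06} converts \eqref{E} to a Hankel determinant. Its entries
are evaluated through the Whittaker connection formula and Euler's integral for
${}_1F_1$. The determinant is then expanded, and three determinants of gamma
functions are evaluated by a further identity. The constant $\kappa$ and the
splitting of each moment into two parts are already present there.
Proposition~\ref{split} is that splitting, with the analytic part left as an
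integral against a weight. In this form it takes a few lines to prove, and it
can be substituted directly into \eqref{E}, which removes all the steps just
listed.

Forrester and Rains \cite{FR} obtain an expansion with the structure of
\eqref{sum} for the Jacobi $\beta$-ensemble, also rescaling the small
eigenvalues. They use a Fuchsian system of order $N+1$, and compute its
connection matrix from Dotsenko--Fateev integrals by continuation between
parameter ranges. For $\beta=2$ the entries of that matrix are binomial
coefficients times powers of a ratio of sines. In our setting such powers arise
by using \eqref{kappa} once in each variable, with no differential equation.

Jimbo's expansion \cite{Ji} of a generic Painlev\'e V $\tau$-function contains
two non-analytic terms, of relative orders $s^{1+\sigma}$ and $s^{1-\sigma}$. It
was observed in \cite{FW06} that, with $\sigma=c$, only the first is present in
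$E_N$. Corollary~\ref{exact} extends this to all orders. Of the exponents
$k(\sigma+k)$, $k\in\ZZ$, in the series of Gamayun, Iorgov and Lisovyy
\cite{GIL}, only those with $0\le k\le N$ are needed.

Proposition~2.5 of \cite{FW06} records the cases $n=0,1$ of \eqref{logexp}. For
$n=0$ the formulas agree. For $n=1$ the term $f_2^*s^2$ is missing there. As a
check take $N=1$, $a=\mu=\frac12$ and $\xi=1$. Then, with $K_1$ the modified
Bessel function and $\gamma$ Euler's constant,
\[
 E_1(s)=\frac s2e^{-s/2}K_1\Bigl(\frac s2\Bigr)
 =1-\frac s2+\frac{s^2}8\Bigl(\log\frac s4+\gamma+\frac12\Bigr)+{\rm o}(s^2).
\]
This agrees with \eqref{logexp}, where $f_2^*=\frac18$. Omitting that term would
change the final $+\frac12$ to $-\frac12$.

\section{The hard edge limit}\label{S4}
The Painlev\'e III$'$ boundary condition is obtained in \cite{FW06} on the
assumption that $N\to\infty$ may be taken term by term in \eqref{Eexp}. Here we
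prove that assumption. Let $\Re c>-1$, $c\notin\ZZ$, and treat $\kappa t^{c+1}$
as an independent variable $z$ by setting
\[
 D_N(t,z)=\sum_{k=0}^N\Bigl(\frac z{N^{c+1}}\Bigr)^k
 \Bigl(\frac tN\Bigr)^{k(k-1)}F_k\Bigl(\frac tN\Bigr),
 \qquad\text{so that}\quad E_N\Bigl(\frac tN\Bigr)=D_N(t,\kappa t^{c+1}).
\]

\begin{proposition}\label{limit}
The entire functions $D_N$ converge locally uniformly on $\CC^2$. For fixed $a$
they are bounded independently of $N$, locally uniformly in $(t,z,c)$.
\end{proposition}
\begin{proof}
Put $L=A_{t/N}+zN^{-c-1}B_{t/N}$. As in Corollary~\ref{exact}, $N!\,Z_N(c)D_N$
is the result of applying $L$ to $\Delta^2$ in every variable. Expanding the two
Vandermonde determinants (Heine's identity) therefore gives
\[
 D_N=\det[L(x^{j+k})]\big/\det[A_0(x^{j+k})],\qquad 0\le j,k<N .
\]
We pass to the basis of Laguerre polynomials
$\ell_k(x)=\sum_i(-k)_i\,x^i/((c+1)_i\,i!)$, where $(b)_i$ is the rising
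factorial. The Chu--Vandermonde sum gives
\begin{equation}\label{chu}
 A_0(x^{-r}\ell_k)=\Gamma(c+1-r)\,(r)_k/(c+1)_k,\qquad r\in\ZZ .
\end{equation}
This vanishes for $-k<r\le0$, and so $A_0(\ell_j\ell_k)=h_k\delta_{jk}$ with
\[
 h_k=\Gamma(c+1)\,k!/(c+1)_k\sim\Gamma(c+1)^2k^{-c}\qquad(k\to\infty).
\]
Consequently $D_N=\det[\delta_{jk}+M_{jk}/N]$, where $M=P+zQ$ and
\[
 P_{jk}=\frac{N\,(A_{t/N}-A_0)(\ell_j\ell_k)}{h_k},\qquad
 Q_{jk}=\frac{B_{t/N}(\ell_j\ell_k)}{N^c\,h_k}.
\]

Let $j\le k$. Expand $(1-t/(Nx))^\mu$ and $\ell_j$ in powers of $x$, and apply
\eqref{chu}. Only strictly negative powers $x^{-r}$ contribute, and
\[
 P_{jk}=\sum_{i\ge0}\sum_{r\ge1}
 \frac{(-\mu)_{i+r}\,\Gamma(c+1-r)\,t^{i+r}}{(i+r)!\;i!\;\Gamma(c+1+i)}
 \cdot\frac{(-j)_i}{N^i}\cdot\frac{(k+1)_{r-1}}{(r-1)!\,N^{r-1}} .
\]
The last two factors have modulus at most $1$, and they converge when $j/N$ and
$k/N$ do. The first factor is absolutely summable, since
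$|(-\mu)_m|/m!\le(1+|\mu|)^m$ and $\Gamma(c+1-r)$ decays factorially. For $j>k$
we have $P_{jk}=P_{kj}h_j/h_k$. In the same way $\ell_j(ty/N)$ is bounded for
$0\le y\le1$ and converges when $j/N$ does, which controls $Q$.

Put $\rho=\min(0,\Re c)>-1$. These facts and the asymptotics of $h_k$ show that
$M_N(u,v)=M_{\lfloor Nu\rfloor,\lfloor Nv\rfloor}$ converges for all
$u,v\in(0,1)$, and that
\[
 |M_N(u,v)|\le C\bigl((\lfloor Nv\rfloor+1)/N\bigr)^\rho\le Cv^\rho .
\]
Here $C$ is independent of $N$ and locally uniform in $(t,z,c)$. Expansion in
principal minors gives
\[
 D_N=\sum_{p\ge0}\frac1{p!}\int_{(0,1)^p}
 \det[M_N(u_\alpha,u_\beta)]_{\alpha,\beta=1}^p\,du .
\]
By Hadamard's inequality the integrand is at most
$p^{p/2}C^p\prod_\beta u_\beta^\rho$ in modulus, and
$\sum_pp^{p/2}(C/(1+\rho))^p/p!$ is finite. This gives the bound, and dominated
convergence gives a pointwise limit. By Vitali's theorem the convergence is
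locally uniform.
\end{proof}

\begin{corollary}\label{hardexp}
Let $\Re a,\Re\mu,\Re c>-1$. Then the limit \eqref{hard} exists for all $s>0$.
Put $t=s/4$ and
\[
 g=\frac{\Gamma(a+1)\Gamma(\mu+1)}{\Gamma(c+2)^2\,\Gamma(c+1)} .
\]
For $c\notin\ZZ$,
\begin{align*}
 E^{\rm hard}(s)&=1-\frac\mu ct+\OO(t^2)+\kappa g\,t^{c+1}\{1+\OO(t)\},\\
 \sigma_{\rm III'}(s)&=-\frac{\mu c}2+\frac\mu ct+\OO(t^2)
 -(c+1)\kappa g\,t^{c+1}\{1+\OO(t)\}+\OO(t^{2(c+1)}).
\end{align*}
For $c=n\in\ZZ_{\ge0}$, $E^{\rm hard}(s)$ is given by \eqref{logexp} with
$\psi(n+N+1)$ deleted and $s$, $G$, $f_m^*$ replaced by $t$, $g$,
$\lim_{N\to\infty}N^{-m}f_m^*$.
\end{corollary}
\begin{proof}
For $c\notin\ZZ$ we have $E^{\rm hard}(s)=D(t,\kappa t^{c+1})$, where
$D=\lim D_N$. The Taylor coefficients converge, and $N^{-c-1}G\to g$. Hence
\[
 D(t,z)=1-\frac{\mu}{c}t+gz+t^2H_1(t)+tz\,H_2(t,z)
\]
with $H_1$ and $H_2$ entire, because each $D_N$ has this form. Both expansions
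follow as in Proposition~\ref{main}.

For $c=n$ take the mean over $|c-n|=\epsilon$. The bound in
Proposition~\ref{limit} allows $N\to\infty$ under the mean, both for $E_N(t/N)$
and for the coefficients $N^{-m}f_m$. By Cauchy's estimates it also makes the
remainder in \eqref{circle}, taken at $t/N$, equal to $\OO(t^{n+2-\epsilon})$
uniformly in $N$. It remains to let $N\to\infty$ in \eqref{logexp}, using
$\psi(n+N+1)-\log N\to0$.
\end{proof}

Thus Corollary~4.1 of \cite{FW06} holds without the assumption made there. So
does Corollary~4.2, once the term $\frac18(4-5a-a^2)(s/4)^2$ coming from
\eqref{f2} is added in the case $c=1$.

\end{document}
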